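\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Fc}{F^{\circ}}
\newcommand{\Fb}{F^{\leftrightarrow}}
\newcommand{\K}{K^{\leftrightarrow}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lnk}[1]{\rightsquigarrow_{#1}}

\title{On immersion-minimal infinitely arc-connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{halved Farey graph} has the dyadic rationals in $[0,1]$ as vertices, and its edges join $i/2^n$ to $(i+1)/2^n$. Knappe and Kurkofka proved that it is strongly immersed in every infinitely edge-connected graph.

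We solve the corresponding problem for digraphs, for every infinite value of the connectivity. In the countable case the answer consists of two digraphs. The \emph{bidirected Farey digraph} has every edge of the halved Farey graph in both directions, while the \emph{cyclic Farey digraph} has all its arcs pointing the same way around a circle. We prove the following.
\begin{itemize}[nosep]
\item Every infinitely arc-connected digraph contains the cyclic or the bidirected Farey digraph as a strong immersion, and neither of them can be omitted from this statement.
\item For every uncountable cardinal $\kappa$, every $\kappa$-arc-connected digraph contains the complete digraph on $\kappa$ vertices as a strong immersion.
\end{itemize}
The argument also gives a short proof of the theorem of Knappe and Kurkofka.
\end{abstract}

\section{Introduction}

A \emph{strong immersion} of a graph $H$ in a graph $G$ represents the vertices of $H$ by distinct vertices of $G$, called \emph{branch vertices}, and the edges of $H$ by edge-disjoint paths that join the appropriate branch vertices and pass through no others. All immersions in this paper are strong, and all graphs are simple. Among the standard containment relations, this is the one that corresponds to edge-connectivity.

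Call a graph with at least two vertices \emph{infinitely edge-connected} if no finite set of edges disconnects it. Such a graph can be very sparse: the Farey graph is a planar example. Kurkofka~\cite{Kur22} proved that every infinitely edge-connected graph contains, as a minor, the Farey graph or the $\aleph_0$-regular tree with an added universal vertex. Knappe and Kurkofka~\cite{KK24} then showed that for immersions a single graph suffices, whereas for topological minors no countable list does.

Both notions make sense for digraphs, once all paths are required to be directed. However, undirected results on immersions and edge-connectivity often fail in this setting. Large minimum degree forces an immersion of a large complete graph~\cite{DDF+14}, but large minimum indegree and outdegree do not force an immersion of a large complete digraph~\cite{DMMS12}. Also, Jo\'o~\cite{Joo17} constructed, for every finite $k$, an infinite $k$-arc-connected digraph with two vertices that are not joined by arc-disjoint paths in opposite directions.

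In this paper we determine the immersions that are forced by infinite arc-connectivity. We are not aware of earlier results on this directed question.

\paragraph{Our contribution.}
The \emph{halved Farey graph} has the dyadic rationals in $[0,1]$ as vertices. For $n\geq 0$, its edges of \emph{level $n$} join $i/2^n$ to $(i+1)/2^n$, where $0\leq i<2^n$. We consider two directed versions of this graph.
\begin{itemize}[nosep]
\item The \emph{bidirected Farey digraph} $\Fb$ arises by replacing each edge with two opposite arcs.
\item The \emph{cyclic Farey digraph} $\Fc$ has the dyadic rationals modulo $1$ as vertices. For $n\geq 1$, its arcs of level $n$ go from $i/2^n$ to $(i+1)/2^n$, so they form a directed cycle of length $2^n$.
\end{itemize}
A digraph with at least two vertices is \emph{infinitely arc-connected} if it stays strongly connected after the deletion of any finite set of arcs. The following is verified in Section~\ref{sec:main}.

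\begin{observation}\label{obs:two}
Both $\Fc$ and $\Fb$ are infinitely arc-connected, and neither contains the other as an immersion.
\end{observation}

The undirected result mentioned above reads as follows.

\begin{theorem}[Knappe, Kurkofka~\cite{KK24}]\label{thm:KK}
Every infinitely edge-connected graph contains the halved Farey graph as an immersion.
\end{theorem}

Our main result says that for digraphs, the two examples above form a complete list.

\begin{theorem}\label{thm:main}
Every infinitely arc-connected digraph contains $\Fc$ or $\Fb$ as an immersion. Moreover, the immersion can be chosen so that it uses no pair of opposite arcs.
\end{theorem}

Together with Observation~\ref{obs:two}, this shows that up to mutual immersion there are exactly two immersion-minimal infinitely arc-connected digraphs. Theorem~\ref{thm:main} also implies Theorem~\ref{thm:KK}: replace each edge of the graph with two opposite arcs, and note that both $\Fc$ and $\Fb$ contain an orientation of the halved Farey graph. We do not use Theorem~\ref{thm:KK} in the proof.

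There are two difficulties that do not occur in graphs. First, the paths from $x$ to $y$ need not be related in any way to the paths from $y$ to $x$. Second, a cut can be finite in one direction and infinite in the other, so it need not be visible in the underlying graph. For example, orient the halved Farey graph from $0$ towards $1$ and add all arcs $yx$ with $y>x$. The resulting digraph is infinitely arc-connected and its underlying graph is complete. Yet whenever $x<y<z$, all paths from $x$ to $z$ can be destroyed by deleting $y$ and finitely many arcs.

Most of the work goes into the next statement, which concerns paths in one direction only. By $\K_\kappa$ we denote the digraph on $\kappa$ vertices with all possible arcs.

\begin{theorem}\label{thm:dense}
Every infinitely arc-connected digraph $D$ satisfies at least one of the following:
\begin{itemize}[nosep]
\item $D$ contains $\K_{\aleph_0}$ as an immersion;
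\item $D$ has a set of vertices, ordered like the rationals, such that each of its finite subsets is visited in increasing order by infinitely many arc-disjoint paths.
\end{itemize}
\end{theorem}

Ordered sets of this kind arise as limits of paths. The idea of passing to such limits is due to Kurkofka~\cite{Kur21}, whose \emph{grain lines} are also used in~\cite{KK24}; we work with a directed variant defined by ultrafilters. In place of decomposing $D$ along cuts, we show that in the absence of $\K_{\aleph_0}$ finitely many such limits cover all vertices. A compactness argument then shows that one of them contains a dense order.

Finally, the Farey digraphs are special to the countable case. A digraph with at least two vertices is \emph{$\kappa$-arc-connected} if it stays strongly connected after the deletion of fewer than $\kappa$ arcs.

\begin{theorem}\label{thm:unc}
If $\kappa$ is uncountable, then every $\kappa$-arc-connected digraph contains $\K_\kappa$ as an immersion.
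\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Digraphs and paths.}
Digraphs may be infinite. They have no loops or parallel arcs, but opposite arcs are allowed. In particular, a $\kappa$-arc-connected digraph has at least $\kappa$ vertices. Paths are finite, directed and without repeated vertices, and a path may consist of a single vertex. If $x$ precedes $y$ on a path $P$, then $xPy$ is the subpath from $x$ to $y$.

Every infinitely arc-connected digraph has a countable infinitely arc-connected subdigraph. Indeed, start with two vertices, add a countably infinite family of arc-disjoint $(x,y)$-paths for each ordered pair $(x,y)$ of distinct vertices chosen so far, and repeat this $\omega$ times.

In the rest of this section, $D$ is an infinitely arc-connected digraph with vertex set $V$. For distinct $x,y\in V$ and a set $Z\subseteq V$, we write
\[
x\lnk{Z}y
\]
if for every finite set $F$ of arcs and every finite $Z'\subseteq Z$, there is an $(x,y)$-path in $D-F$ with no inner vertex in $Z'$. Since every $(x,y)$-walk contains an $(x,y)$-path, for distinct $x,w,y$ we have:
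\begin{equation}\label{eq:concat}
\text{if } x\lnk{Z}w,\quad w\lnk{Z}y\quad\text{and}\quad w\notin Z,\quad\text{then } x\lnk{Z}y.
\end{equation}

\paragraph{Orders.}
A linear order is \emph{dense} if it has at least two elements and there is a third element between any two. It is \emph{scattered} if it has no dense subset. An \emph{interval} is a convex subset. In a scattered order, every interval with at least two elements contains two consecutive elements. The next fact is classical, and we include its proof.

\begin{lemma}\label{lem:scattered}
A countable scattered order has only countably many initial segments.
\end{lemma}

\begin{proof}
Call an interval \emph{rich} if it has uncountably many initial segments. It suffices to show that every countable rich interval $I$ has an element $x$ for which both $I_{<x}$ and $I_{>x}$ are rich, because repeated splitting then yields a dense subset.

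Suppose there is no such $x$, and let $A$ consist of those $x\in I$ for which $I_{<x}$ is not rich. Let $S\neq A$ be an initial segment of $I$. If $S$ omits some $x\in A$, then $S$ is an initial segment of $I_{<x}$. Otherwise $S$ contains some $x\notin A$, and $S$ is determined by an initial segment of $I_{>x}$, which is not rich. This leaves countably many possibilities for $S$, a contradiction.
\end{proof}

\paragraph{Ultrafilters.}
Given an ultrafilter $\cU$ on a set $S$, we say that a property holds for \emph{almost all} $s\in S$ if the set of elements satisfying it belongs to $\cU$. If a function $f$ is defined for almost all $s$, then the \emph{image} of $\cU$ under $f$ is the ultrafilter $\{A: f(s)\in A\text{ for almost all }s\}$. If $\xi_s$ is an ultrafilter on a fixed set for almost all $s$, then
\[
\lim\nolimits_{\cU}\xi_s=\{A: A\in\xi_s\text{ for almost all }s\}
\]
is also an ultrafilter on that set.

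The non-principal ultrafilters on an infinite set form a non-empty compact Hausdorff space, in which the sets $\{\xi:A\in\xi\}$ are the basic open sets. The quotient of a compact Hausdorff space by a closed equivalence relation is compact and Hausdorff~\cite[I, \S10.4]{Bou66}. By Baire's theorem, a non-empty countable compact Hausdorff space has an isolated point. These two facts give the following.

\begin{lemma}\label{lem:open}
Let $\Omega$ be a non-empty compact Hausdorff space, and let $\sim$ be an equivalence relation that is closed in $\Omega\times\Omega$ and has countably many classes. Then some class of $\sim$ is open in $\Omega$.
\end{lemma}

\paragraph{Bundles and lines.}
A \emph{bundle} is an ultrafilter $\cP$ on the set of paths of $D$ such that each arc is avoided by almost all paths. Its \emph{line} $L(\cP)$ is the set of vertices that lie on almost all paths. We order $L(\cP)$ linearly by letting $x<y$ if $x$ precedes $y$ on almost all paths.

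We call $\cP$ an \emph{$(x,y)$-bundle} if almost all paths lead from $x$ to $y$. Such a bundle exists for all distinct $x$ and $y$, because the sets $\{(x,y)\text{-paths in }D-F\}$, for $F$ finite, have the finite intersection property. In particular, every vertex belongs to a line.

\begin{lemma}\label{lem:line}
Let $x<y$ be vertices of a line $L(\cP)$, and let $Z\subseteq V$ contain no vertex of $L(\cP)$ that lies strictly between $x$ and $y$. Then $x\lnk{Z}y$.
\end{lemma}

\begin{proof}
A vertex that is an inner vertex of $xPy$ for almost all $P$ belongs to $L(\cP)$ and lies strictly between $x$ and $y$. Hence, given finitely many arcs and finitely many vertices of $Z$, for almost all $P$ the path $xPy$ uses none of these arcs and has none of these vertices as an inner vertex.
\end{proof}

\paragraph{Immersions.}
An \emph{immersion} of a digraph $H$ in $D$ is a map $\pi$ such that:
\begin{itemize}[nosep]
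\item the vertices of $H$ are sent to distinct vertices of $D$, the \emph{branch vertices};
\item each arc $xy$ is sent to a $(\pi(x),\pi(y))$-path whose inner vertices are not branch vertices;
\item these paths are pairwise arc-disjoint.
\end{itemize}
Containment as an immersion is transitive, as one sees by composing the maps and shortening walks to paths.

Our immersions come from three kinds of vertex sets. An infinite set $X\subseteq V$ is a \emph{clique set} if $x\lnk{X}y$ for all distinct $x,y\in X$. Next, let $Q\subseteq V$ carry a dense order with a least element $a$ and a greatest element $b$. For $x<y$ in $Q$, put
\[
Q_{xy}=\{z\in Q: z\leq x\text{ or }z\geq y\},
\]
and suppose that $x\lnk{Q_{xy}}y$ for all $x<y$ in $Q$. Then we say that $Q$ is
\begin{itemize}[nosep]
\item \emph{cyclic} if in addition $b\lnk{Q}a$;
\item \emph{reversible} if in addition $y\lnk{Q_{xy}}x$ for all $x<y$ in $Q$.
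\end{itemize}

\begin{lemma}\label{lem:greedy}
If $D$ has a clique set, a cyclic set or a reversible set, then it contains $\K_{\aleph_0}$, $\Fc$ or $\Fb$, respectively, as an immersion that uses no pair of opposite arcs.
\end{lemma}

\begin{proof}
We proceed in $\omega$ stages. In each stage we first choose finitely many new branch vertices outside the finite set of vertices used so far. Then we route finitely many arcs, one at a time. Each new path has to avoid all arcs used so far and their opposites, and its inner vertices have to avoid the branch vertices chosen so far. If this is always possible, then in the limit we obtain the required immersion.

For a clique set $X$, each stage takes one new vertex of $X$ and routes the arcs between it and the earlier branch vertices. The paths exist by the definition of a clique set.

For a reversible set $Q$, stage $0$ puts $\pi(0)=a$ and $\pi(1)=b$. Stage $n\geq1$ chooses, for each odd $i<2^n$, the vertex $\pi(i/2^n)\in Q$ strictly between $\pi((i-1)/2^n)$ and $\pi((i+1)/2^n)$. By density there are infinitely many candidates. In stage $n$ we route the arcs of level $n$. The ends of such an arc are mapped to vertices $x<y$ such that all current branch vertices lie in $Q_{xy}$. Hence the paths exist in both directions.

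For a cyclic set $Q$ we choose the branch vertices in the same way, except that $b$ serves only as an upper bound and is not a branch vertex. In stage $n\geq 1$ we route the arcs of level $n$ as before, apart from the arc that enters $0$. Its tail is mapped to the greatest current branch vertex $x$. We have $x\lnk{Q_{xb}}b$ and $b\lnk{Q}a$, so~\eqref{eq:concat}, applied with $Z$ being the set of current branch vertices, provides the path.
\end{proof}

\section{Dense Line Lemma}\label{sec:dense}

The goal of this section is the following form of Theorem~\ref{thm:dense}.

\begin{lemma}[Dense Line Lemma]\label{lem:dense}
Every countable infinitely arc-connected digraph has a clique set or a line that is not scattered.
\end{lemma}

Fix such a digraph $D$, with vertex set $V$. We find a clique set in two situations: when finitely many lines do not suffice to cover $V$, and when finitely many scattered lines do. In the first situation, all paths are routed through a single vertex.

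\begin{lemma}\label{lem:cover}
If $V$ is not a union of finitely many lines, then $D$ has a clique set.
\end{lemma}

\begin{proof}
By assumption, the complements of lines have the finite intersection property. So there is an ultrafilter $\cU$ on $V$ that contains no line. It is non-principal, because every vertex belongs to a line.

Fix $r\in V$. For each $x\neq r$ choose an $(x,r)$-bundle $\cP_x$ and an $(r,x)$-bundle $\cQ_x$, and put $M(x)=L(\cP_x)\cup L(\cQ_x)$. Then $M(x)\notin\cU$. Let
\[
B=\{w\in V: w\in M(x)\text{ for $\cU$-almost all }x\}.
\]
The ultrafilter $\lim_{\cU}\cP_x$ is a bundle, and its line consists of the vertices that lie in $L(\cP_x)$ for almost all $x$. The same holds for $\lim_{\cU}\cQ_x$. Thus $B$ is a union of two lines, and hence $B\notin\cU$.

We choose vertices $x_1,x_2,\ldots$ so that for every $n$,
\[
x_n\notin B\cup\{r\}\cup M(x_1)\cup\dots\cup M(x_{n-1})
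\qquad\text{and}\qquad
x_1,\ldots,x_{n-1}\notin M(x_n).
\]
Almost all vertices are valid choices for $x_n$; for the second condition this follows from $x_1,\ldots,x_{n-1}\notin B$. The set $X=\{x_1,x_2,\ldots\}$ is infinite, and $X\cap M(x)=\{x\}$ for each $x\in X$. By Lemma~\ref{lem:line}, we have $x\lnk{X}r$ and $r\lnk{X}y$ for all $x,y\in X$. As $r\notin X$, it follows from~\eqref{eq:concat} that $X$ is a clique set.
\end{proof}

In the second situation, the role of $r$ is taken by a class of ultrafilters on $V$. The preorder that defines these classes is an ultrafilter version of the preorder on directed rays used by Zuther~\cite{Zut98}.

\begin{lemma}\label{lem:scatcover}
If $V$ is a union of finitely many scattered lines, then $D$ has a clique set.
\end{lemma}

\begin{proof}
Let $\Omega$ be the space of non-principal ultrafilters on $V$. For $\xi,\eta\in\Omega$, write $\xi\to\eta$ if for all $A\in\xi$, all $B\in\eta$ and every finite $U\subseteq V$, the digraph $D-U$ contains a path from $A$ to $B$. Write $\xi\sim\eta$ if $\xi\to\eta$ and $\eta\to\xi$.

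\begin{claim}\label{cl:preorder}
The relation $\to$ is reflexive, transitive and closed in $\Omega\times\Omega$. Consequently, $\sim$ is a closed equivalence relation.
\end{claim}

\begin{proof}[Proof of claim]
Any two members of $\xi\in\Omega$ have infinite intersection, so $\xi\to\xi$. If $A$, $B$ and $U$ witness that $\xi\to\eta$ fails, then they witness the same for all $\xi'\ni A$ and $\eta'\ni B$. Hence $\to$ is closed.

Suppose that $\xi\to\eta\to\zeta$, and let $A\in\xi$, $C\in\zeta$ and a finite set $U$ be given. Let $R$ be the set of vertices reachable from $A$ in $D-U$. There is no path from $A$ to $V\setminus R$ in $D-U$, so $V\setminus R\notin\eta$, that is, $R\in\eta$. As $\eta\to\zeta$, there is a path from $R$ to $C$ in $D-U$, and hence also one from $A$ to $C$.
\end{proof}

Fix finitely many scattered lines that cover $V$. Let $L$ be one of them, let $I$ be an initial segment of $L$, and put $J=L\setminus I$. If $I$ is non-empty and has no greatest element, we call $\{I_{>x}:x\in I\}$ an \emph{increasing tail family}. If $J$ is non-empty and has no least element, we call $\{J_{<x}:x\in J\}$ a \emph{decreasing tail family}. The members of a tail family, its \emph{tails}, are nested infinite intervals of $L$ with empty intersection. By Lemma~\ref{lem:scattered}, there are only countably many tail families.

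\begin{claim}\label{cl:tails}
Every $\xi\in\Omega$ includes a tail family. If $\xi,\eta\in\Omega$ include the same tail family, then $\xi\sim\eta$.
\end{claim}

\begin{proof}[Proof of claim]
One of the fixed lines, say $L$, belongs to $\xi$. The set $I=\{x\in L: L_{>x}\in\xi\}$ is an initial segment of $L$. If $I\in\xi$, then $I_{>x}\in\xi$ for all $x\in I$, so $\xi$ includes an increasing tail family. Otherwise $J=L\setminus I$ belongs to $\xi$. As $\xi$ is non-principal, we have $J_{<x}\in\xi$ for all $x\in J$, so $\xi$ includes a decreasing tail family.

For the second statement, let $A\in\xi$, $B\in\eta$ and a finite set $U$ be given. Take a tail $T$ of the common family that is disjoint from $U$. Since $A$ and $B$ meet every tail, there are $a\in A\cap T$ and $b\in B\cap T$ with $a<b$: choose $a$ first if the family is increasing, and $b$ first if it is decreasing. As $T$ is an interval, Lemma~\ref{lem:line} gives $a\lnk{U}b$. So $D-U$ has a path from $A$ to $B$. Thus $\xi\to\eta$, and $\eta\to\xi$ by symmetry.
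\end{proof}

By Claim~\ref{cl:tails}, the relation $\sim$ has countably many classes. By Claim~\ref{cl:preorder} and Lemma~\ref{lem:open}, some class $\Omega_0$ is open. Fix a tail family included in a member of $\Omega_0$, and let $L=L(\cP)$ be the line in which it lies.

Every tail contains two consecutive elements of $L$, and $V$ is countable. So we can choose tails $T_1\supseteq T_2\supseteq\cdots$ with empty intersection, and for each $n$ two vertices
\[
p_n<q_n\quad\text{in }T_n\setminus T_{n+1}
\]
that are consecutive in $L$. Every tail of the family contains some $T_n$, and hence contains all but finitely many of these vertices.

There is at most one arc from $p_n$ to $q_n$, and $\cP$-almost all paths avoid it. So for almost all $P$, the second vertex $s_n(P)$ of $p_nPq_n$ is an inner vertex of this path. Let $\xi_n$ be the image of $\cP$ under $s_n$. Since $p_n$ and $q_n$ are consecutive in $L$, for every finite $U\subseteq V$ we have:
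\begin{equation}\label{eq:gap}
\text{for almost all $P$, no inner vertex of $p_nPq_n$ belongs to $U$.}
\end{equation}
In particular $\xi_n$ is non-principal, so $\xi_n\in\Omega$.

\begin{claim}\label{cl:same}
We have $\xi_n\in\Omega_0$ for infinitely many $n$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\cN$ be a non-principal ultrafilter on the positive integers. Put $\xi=\lim_{\cN}\xi_n$, and let $\alpha$ and $\gamma$ be the images of $\cN$ under $n\mapsto p_n$ and $n\mapsto q_n$. All three belong to $\Omega$. Both $\alpha$ and $\gamma$ include our tail family, so $\alpha,\gamma\in\Omega_0$ by Claim~\ref{cl:tails}.

Let $A\in\alpha$, $B\in\xi$, $C\in\gamma$ and a finite set $U$ be given. For $\cN$-almost all $n$ we have $p_n\in A\setminus U$, $B\in\xi_n$ and $q_n\in C\setminus U$. Fix such an $n$. By~\eqref{eq:gap}, for $\cP$-almost all $P$ the path $p_nPq_n$ lies in $D-U$ and has its second vertex in $B$. This shows that $\alpha\to\xi\to\gamma$. Since $\gamma\to\alpha$, we conclude that $\xi\in\Omega_0$.

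As $\Omega_0$ is open, there is $B_0\in\xi$ such that every member of $\Omega$ containing $B_0$ lies in $\Omega_0$. We have $B_0\in\xi_n$ for almost all $n$, which proves the claim.
\end{proof}

After passing to a subsequence, we may assume that $\xi_n\in\Omega_0$ for all $n$.

\begin{claim}\label{cl:cross}
We have $p_m\lnk{V}q_n$ for all $m$ and $n$.
\end{claim}

\begin{proof}[Proof of claim]
Let $F$ be a finite set of arcs and $U$ a finite set of vertices. We may assume that $U$ contains $p_m$, $q_n$ and both ends of every arc of $F$. Let $A$ be the set of out-neighbours of $p_m$, and let $B$ be the set of vertices outside $U$ from which there is a path to $q_n$ that meets $U$ only in $q_n$. Then $A\in\xi_m$ by the definition of $\xi_m$, and $B\in\xi_n$ by~\eqref{eq:gap}.

As $\xi_m\to\xi_n$, there is a path from $A$ to $B$ in $D-U$. It extends to a walk from $p_m$ to $q_n$ that has at least one inner vertex and has all its inner vertices outside $U$. Every arc of this walk has an end outside $U$, so the walk avoids $F$. It therefore contains the required path.
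\end{proof}

Put $X=\{q_n:n\geq2\}$. The chosen vertices appear on $L$ in one of the orders
\[
p_1<q_1<p_2<q_2<\cdots\qquad\text{or}\qquad\cdots<p_2<q_2<p_1<q_1.
\]
For $m\geq2$, let $m'=m+1$ in the first case and $m'=m-1$ in the second. Then $q_m<p_{m'}$, and no vertex of $X$ lies strictly between them. Hence $q_m\lnk{X}p_{m'}$ by Lemma~\ref{lem:line}. Since $p_{m'}\notin X$, Claim~\ref{cl:cross} and~\eqref{eq:concat} give $q_m\lnk{X}q_n$ for every $n\neq m$. So $X$ is a clique set, and Lemma~\ref{lem:scatcover} is proved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Suppose that $D$ has no clique set. By Lemma~\ref{lem:cover}, $V$ is a union of finitely many lines. By Lemma~\ref{lem:scatcover}, one of them is not scattered.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first deduce Theorem~\ref{thm:dense}, then prove Theorem~\ref{thm:main}, and finally check Observation~\ref{obs:two}.

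\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $D$ is countable. If $D$ has a clique set, then the first outcome holds by Lemma~\ref{lem:greedy}. Otherwise, by Lemma~\ref{lem:dense}, some line $L(\cP)$ has a dense subset. After removing its least and greatest elements, if they exist, this subset is ordered like the rationals. Given finitely many of its vertices and finitely many arcs, $\cP$-almost all paths visit these vertices in order and avoid these arcs. So the required arc-disjoint paths can be chosen one by one.
\end{proof}

It remains to compare a dense line with the paths that lead back. Either some returning bundle misses a dense part of the line, or we can find a dense part that is traversed in the opposite order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be infinitely arc-connected. We may assume that $D$ is countable. Since $\Fc$ is a subdigraph of $\K_{\aleph_0}$, by Lemma~\ref{lem:greedy} it suffices to find a clique set, a cyclic set or a reversible set. By Lemma~\ref{lem:dense}, we may assume that some line has a dense subset $Q$. We denote its order by $<$, and write $(x,y)_Q=\{z\in Q:x<z<y\}$. By Lemma~\ref{lem:line},
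\begin{equation}\label{eq:forward}
x\lnk{Q_{xy}}y\qquad\text{for all $x<y$ in $Q$,}
\end{equation}
and this property passes to all subsets of $Q$.

\textbf{Case 1.} Suppose that there are $a<b$ in $Q$ and a $(b,a)$-bundle $\cR$ such that $(a,b)_Q\setminus L(\cR)$ is not scattered.

Choose a dense subset $Q_0$ of this set that has no least and no greatest element. Then $Q'=Q_0\cup\{a,b\}$ is dense, with least element $a$ and greatest element $b$. We have $Q'\cap L(\cR)=\{a,b\}$, so Lemma~\ref{lem:line}, applied to $\cR$, gives $b\lnk{Q'}a$. By~\eqref{eq:forward}, the set $Q'$ is cyclic.

\textbf{Case 2.} Suppose that there are no such $a$, $b$ and $\cR$.

Fix $a<b$ in $Q$ and a $(b,a)$-bundle $\cR$, and let $\prec$ be the order of $L(\cR)$. Call a pair $x<y$ of vertices of $Q\cap L(\cR)$ \emph{reversed} if $y\prec x$. The pair $a<b$ is reversed.

Consider any reversed pair $x<y$. The image of $\cR$ under $P\mapsto yPx$ is a $(y,x)$-bundle, and its line is $\{z\in L(\cR): y\preceq z\preceq x\}$. By the assumption of this case, the vertices of $(x,y)_Q$ outside this line form a scattered set. As $(x,y)_Q$ is dense, there is $z\in Q\cap L(\cR)$ with
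\[
x<z<y\qquad\text{and}\qquad y\prec z\prec x.
\]
So the pairs $x<z$ and $z<y$ are reversed as well.

Start with $\{a,b\}$, and repeatedly insert such a vertex between every two consecutive vertices chosen so far. After $\omega$ rounds we obtain a dense set $Q'\subseteq Q\cap L(\cR)$, with least element $a$ and greatest element $b$, on which $\prec$ is the reverse of $<$. Lemma~\ref{lem:line}, applied to $\cR$, gives $y\lnk{Q'_{xy}}x$ for all $x<y$ in $Q'$. By~\eqref{eq:forward}, the set $Q'$ is reversible.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:two}]
In both digraphs, the arcs of level $n$ form a strongly connected subdigraph containing all multiples of $2^{-n}$. These subdigraphs are arc-disjoint, so both digraphs are infinitely arc-connected.

Let $x,y,z$ be distinct vertices. Only finitely many arcs jump over $z$, since no arc of level $n$ does once $z$ is a multiple of $2^{-n}$. Using the paths formed by arcs of a single high level, we obtain the following.
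\begin{itemize}[nosep]
\item In $\Fc$, exactly one of $x\lnk{\{z\}}y$ and $y\lnk{\{z\}}x$ holds.
\item In $\Fb$, neither holds if $z$ lies between $x$ and $y$, and both hold otherwise.
\end{itemize}

Now let $\pi$ be an immersion of $H$ in $D$, and suppose that $x\lnk{\{z\}}y$ in $H$. A finite set $F$ of arcs of $D$ meets the images of only finitely many arcs of $H$. Some $(x,y)$-path of $H$ avoids these arcs and $z$, and its image is a walk that avoids $F$ and $\pi(z)$. Thus $\pi(x)\lnk{\{\pi(z)\}}\pi(y)$ in $D$.

If $\Fc$ were immersed in $\Fb$, we would get a contradiction from any three vertices of $\Fc$, named so that $\pi(z)$ lies between $\pi(x)$ and $\pi(y)$. If $\Fb$ were immersed in $\Fc$, we would get one from any three vertices $x<y<z$ of $\Fb$.
\end{proof}

\section{Proof of Theorem~\ref{thm:unc}}\label{sec:unc}

We use two results from set theory. The first is the $\Delta$-system lemma~\cite{Kun80}: if $\lambda$ is an uncountable regular cardinal, then among any $\lambda$ finite sets there are $\lambda$ sets whose pairwise intersections are all equal to one set, the \emph{kernel}. The second is the free set theorem.

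\begin{theorem}[Hajnal~\cite{Haj61}]\label{thm:hajnal}
Let $\mu<\kappa$ be infinite cardinals, and let $W$ be a set of size $\kappa$. Suppose that each $x\in W$ is assigned a set $M(x)$ with $|M(x)|<\mu$. Then there is $X\subseteq W$ of size $\kappa$ such that $y\notin M(x)$ for all distinct $x,y\in X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
Let $D$ be $\kappa$-arc-connected. If $\kappa$ is regular, put $\Lambda=\{\kappa\}$ and $\mu=\aleph_0$. Otherwise let $\Lambda$ be a set of $\operatorname{cf}\kappa$ uncountable regular cardinals with supremum $\kappa$, and put $\mu=(\operatorname{cf}\kappa)^+$. In both cases $\mu<\kappa$.

Fix a vertex $r$ and a set $W$ of $\kappa$ other vertices. For each $x\in W$, transfinite recursion gives $\kappa$ arc-disjoint $(x,r)$-paths. For each $\lambda\in\Lambda$, choose $\lambda$ of them whose vertex sets form a $\Delta$-system. Do the same for $(r,x)$-paths, and let $M(x)$ be the union of the kernels of all these systems. Then $|M(x)|<\mu$. Let $X\subseteq W$ be given by Theorem~\ref{thm:hajnal}.

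Consider distinct $x,y\in X$, a set $U\subseteq X$ and a set $F$ of arcs, with $|U|,|F|<\kappa$. Take $\lambda\in\Lambda$ greater than $|U|+|F|$. Each arc of $F$, and each vertex of $U\setminus\{x\}$, lies on at most one of the $\lambda$ chosen $(x,r)$-paths. So one of these paths avoids $F$ and $U\setminus\{x\}$. Similarly, some $(r,y)$-path avoids $F$ and $U\setminus\{y\}$. Their union contains an $(x,y)$-path in $D-F$ with no inner vertex in $U$.

We now construct the immersion in $\kappa$ stages. In stage $\alpha$ we choose a branch vertex $x_\alpha\in X$ outside the set of vertices used so far. Then we route, one at a time, the arcs in both directions between $x_\alpha$ and the vertices $x_\beta$ with $\beta<\alpha$. For this we apply the previous paragraph, with $U$ being the set of current branch vertices and $F$ the set of arcs used so far. Throughout stage $\alpha$, at most $|\alpha|+\aleph_0<\kappa$ vertices and arcs have been used, so all these choices are possible. The result is an immersion of $\K_\kappa$ in $D$.
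\end{proof}

\end{document}
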